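\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hd}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VR}{\mathrm{V_R}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Sr}{\mathbf{S}}
\newcommand{\Ll}{\mathrm{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Renormalized volume of Weil--Petersson curves]{A direct computation of the renormalized volume of a Weil--Petersson curve}
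\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martino's theorem that the renormalized volume between the Epstein surfaces of a Weil--Petersson curve is continuous in the Weil--Petersson topology. Using one pointwise identity and Stokes' theorem, we show directly that this volume is a quarter of the universal Liouville action, and continuity follows. The curve is neither approximated nor deformed, and the previously known smooth case is not used.
\end{abstract}

\maketitle

\section{Introduction}

Krasnov \cite{K2000} and Takhtajan--Teo \cite{TT2003} showed that the renormalized volume of a Schottky or quasi-Fuchsian manifold is computed by a Liouville action on its conformal boundary. Krasnov--Schlenker \cite{KS2008} expressed this volume through the surfaces that Epstein \cite{E1984} attaches to a conformal metric at infinity.

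Bridgeman--Bromberg--Vargas Pallete--Wang \cite{BBVPW} carried the construction over to a Jordan curve $\Gamma\subset\C$. The Poincar\'e metrics of the two components $\Omega_\pm$ of $\Chat\setminus\Gamma$ give two Epstein surfaces $\Sigma_\pm$ in $\Hd^3$. If $V(\Gamma)$ is the signed volume that they enclose, $H$ their mean curvature and $\dd a$ their signed area form, the renormalized volume is
\begin{equation}\label{eq:VR}
\VR(\Gamma)\coloneqq V(\Gamma)-\frac12\int_{\Sigma_+\cup\Sigma_-}H\,\dd a.
\end{equation}
Its counterpart at infinity is the universal Liouville action of Takhtajan--Teo \cite{TT2006},
\begin{equation}\label{eq:S}
\Sr(\Gamma)\coloneqq\int_{\D}\left|\frac{f''}{f'}\right|^2\dd^2z+\int_{\D^*}\left|\frac{g''}{g'}\right|^2\dd^2z+4\pi\log\left|\frac{f'(0)}{g'(\infty)}\right|,
\end{equation}
where $f\colon\D\to\Omega_+$ and $g\colon\D^*\to\Omega_-$ are conformal and $g(\infty)=\infty$. This action is M\"obius invariant and equals $\pi$ times the Loewner energy \cite{W2019}. The curves on which it is finite are the Weil--Petersson (WP) curves.

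In \cite{BBVPW}, the identity $\Sr=4\VR$ is obtained for $C^{5,\alpha}$ curves by matching first variations, which requires a Schl\"afli formula for surfaces that are neither compact nor immersed. For general WP curves, that paper gives $\Sr\geq4\VR$. The variational method was extended to multiply connected domains by Luo \cite{L2026}, and Brock--Vargas Pallete \cite{BV2023} realized $\Sr$ as a different volume for $C^{2,\alpha}$ curves. Martino \cite{M2026} closed the gap left in \cite{BBVPW} with the following two results.

\begin{theorem}[{\cite[Theorem 1.1]{M2026}}]\label{th:continuity}
If WP curves $\Gamma_k$ converge to a WP curve $\Gamma$ in the Weil--Petersson topology, then $\VR(\Gamma_k)\to\VR(\Gamma)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.2]{M2026}}]\label{th:identity}
Every WP curve $\Gamma$ satisfies $\Sr(\Gamma)=4\VR(\Gamma)$.
\end{theorem}

Martino proves Theorem \ref{th:continuity} by showing that truncated volumes converge uniformly along families of analytic approximations. His argument relies on a monotonicity formula for the Poisson semigroup and on maximal function estimates. Theorem \ref{th:identity} then follows from the smooth case in \cite{BBVPW}. We go in the opposite direction: we prove Theorem \ref{th:identity} by a computation on the given curve and deduce Theorem \ref{th:continuity} from it.

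Three comments place this proof with respect to earlier work.
\begin{enumerate}
\item From \cite{BBVPW} we take only the definitions and the formula \eqref{eq:H} for the total mean curvature. In particular, the smooth case receives a new proof, free of variational formulas.
\item The first step, which rewrites the truncated volume as the weighted integral \eqref{eq:weighted}, is due to Martino for analytic curves, and formula \eqref{eq:sigma} is also his \cite[Lemmas 3.1, 4.2 and 4.3]{M2026}. We prove both here for all WP curves. The new ingredient is Proposition \ref{prop:key}. His comparison of $\VR$ with the renormalized area is a separate result, which we do not discuss.
\item The idea of finding the Liouville action by integrating a primitive of the volume form over a surface near infinity goes back to \cite{K2000} and \cite[Section 5]{TT2003}, in the convex cocompact setting.
\end{enumerate}

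\textbf{Sketch of the proof.} Let $(X,Y,\xi)$ be the upper half-space coordinates of the Epstein maps, and let $F$ stand for $f$ or $g$. The volume truncated at height $\eps$ is the integral of $W_\eps(\xi)\,\xi^{-2}\,\dd X\wedge\dd Y$, where $W_\eps\to\frac12$. The difficulty is that $\xi^{-2}\,\dd X\wedge\dd Y$ is not integrable. We show that
\[
\xi^{-2}\,\dd X\wedge\dd Y=H\,\dd a+\frac12\left|\frac{F''}{F'}\right|^2\dd^2z+\kappa-\dd\log\xi\wedge\dd\arg(zF'),
\]
where $\kappa$ is integrable and has an explicit integral. Only the last term fails to be integrable, and it remains exact when multiplied by any function of $\xi$. Stokes' theorem therefore evaluates its weighted integral exactly, and the result does not depend on $\eps$ once $\eps$ is small. The other terms pass to the limit by dominated convergence.

\textbf{Organization.} Section \ref{sec:prelim} contains the definitions and two standard estimates. The pointwise identity is proved in Section \ref{sec:pointwise} and integrated in Section \ref{sec:volume}, which gives Theorem \ref{th:identity}. Theorem \ref{th:continuity} is deduced in Section \ref{sec:continuity}.

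\section{Weil--Petersson curves and the signed volume}\label{sec:prelim}

We write $\dd^2z=\dd x\wedge\dd y$, $\D^*=\Chat\setminus\overline\D$ and $U=\D\cup\D^*$. We also use the collar $A=\{\frac12<|z|<2\}\setminus\s^1$ and the local coordinate $\zeta$, equal to $z$ on $\D$ and to $1/z$ on $\D^*$. Unless stated otherwise, constants $C$ may depend on the curve.

\subsection{Uniformizing maps}

Let $\Gamma\subset\C$ be a Jordan curve, with $\infty\in\Omega_-$, and let $f,g$ be as in \eqref{eq:S}. No further normalization is imposed. We treat both sides at once by letting $F$ be the map on $U$ equal to $f$ on $\D$ and to $g$ on $\D^*$. Set
\[
\rho\coloneqq1-|z|^2,\qquad \Nc\coloneqq\frac{F''}{F'},\qquad \Sc\coloneqq\Nc'-\frac12\Nc^2.
\]
Note that $\rho<0$ on $\D^*$, and that $\Nc=O(z^{-3})$ at $\infty$.

The curve is WP when $\Nc\in\Ll^2(U)$. In that case $\rho\Sc\in\Ll^2(U)$ \cite[Chapter 2, Theorem 1.12]{TT2006}, and $\Gamma$ is a quasicircle, so it has zero area. As in \cite[Section 2.2]{M2026}, WP convergence $\Gamma_k\to\Gamma$ means that, after M\"obius normalization of the curves, the uniformizing maps can be chosen so that
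\begin{equation}\label{eq:WP}
\|\Nc_k-\Nc\|_{\Ll^2(U)}\longrightarrow0.
\end{equation}

From now on $\Gamma$ is WP. Let $\widetilde F$ equal $f/f'(0)$ on $\D$ and $g/g'(\infty)$ on $\D^*$.

\begin{lemma}\label{lm:estimates}
\begin{enumerate}
\item The function $M\coloneqq1+|\Nc|+|\rho\Sc|$ lies in $\Ll^2(A)$, and $\rho M\to0$ uniformly as $|z|\to1$.
\item If $h$ is holomorphic on $U$ and $h(0)=h(\infty)=0$, then
\begin{equation}\label{eq:Dirichlet}
|h(z)|^2\leq\frac1\pi\,\|h'\|_{\Ll^2(U)}^2\,\log\frac1{1-|\zeta|^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:growth}
|\widetilde F'(z)|\leq e^{\|\Nc\|^2_{\Ll^2(U)}/\pi}\,(1-|\zeta|^2)^{-1/4},
\end{equation}
and in particular $|F'|\leq C|\rho|^{-1/4}$ on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integrability was recalled above. For $z$ near $\s^1$, let $B$ be the disk of center $z$ and radius $|\rho(z)|/8$. On $B$, the function $|\rho|$ is comparable to $|\rho(z)|$. The mean value inequality for $\Nc$ and $\Sc$ gives $|\rho(z)M(z)|^2\leq C\int_BM^2\,\dd^2z$, which tends to $0$ with the area of $B$.

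(2) On each component of $U$ write $h=\sum_{n\geq1}c_n\zeta^n$. The Dirichlet integral of $h$ over that component is $\pi\sum n|c_n|^2$, so \eqref{eq:Dirichlet} is the Cauchy--Schwarz inequality. For \eqref{eq:growth}, take $h=\log\widetilde F'$ and use $\sqrt{xy}\leq x+y/4$.
\end{proof}

\subsection{Epstein surfaces}

Let $\Hd^3=\{(Z,\xi):Z=X+iY\in\C,\ \xi>0\}$. The Epstein map of a metric $e^{\varphi}|\dd w|^2$ is given by
\[
\xi=\frac{2e^{-\varphi/2}}{1+|\varphi_{\bar w}|^2e^{-\varphi}},\qquad Z=w+\frac{2\varphi_{\bar w}\,e^{-\varphi}}{1+|\varphi_{\bar w}|^2e^{-\varphi}}.
\]
The construction is M\"obius equivariant, so this map is also smooth at $w=\infty$ when the metric is \cite[Section 3]{BBVPW}. We take the Poincar\'e metrics of $\Omega_\pm$, substitute $w=F(z)$, and regard $Z$, $X$, $Y$, $\xi$ as smooth functions on $U$. Since $e^{-\varphi/2}=\frac12|\rho F'|$ on both sides, we obtain
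\begin{equation}\label{eq:Epstein}
\xi=\frac{|\rho F'|}{D},\qquad Z=F+\frac{\rho F'\,\overline\psi}{D},\qquad\text{where}\qquad\psi\coloneqq\bar z-\frac\rho2\Nc,\quad D\coloneqq1+|\psi|^2.
\end{equation}
In particular,
\begin{equation}\label{eq:centers}
\xi(0)=\frac{|f'(0)|}{D(0)},\qquad\xi(\infty)=|g'(\infty)|.
\end{equation}
By \cite[Theorem 1.4]{BBVPW}, applied to $f$ and to $z\mapsto g(1/z)$, the total mean curvature is
\begin{equation}\label{eq:H}
\int_{\Sigma_+\cup\Sigma_-}H\,\dd a=\frac14\int_U|\rho\Sc|^2\,\dd^2z.
\end{equation}

\subsection{The signed volume}

Fix a measurable $\eta\colon[0,\infty)\to[0,1]$ that vanishes on $[0,1)$ and equals $1$ on $[2,\infty)$. This covers both sharp and smooth cutoffs. Following \cite[Section 4]{BBVPW}, one extends the two Epstein maps to a self-map of $\overline{\Hd^3}$, lets $V_\eps(\Gamma)$ be the integral of the pullback of $\eta(\xi/\eps)\,\dd\mathrm{vol}_{\Hd^3}$, and sets $V(\Gamma)\coloneqq\lim_{\eps\to0}V_\eps(\Gamma)$.

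The truncated volume form has the primitive $p_\eps(\xi)\,\dd X\wedge\dd Y$, which vanishes for $\xi\leq\eps$, where
\[
p_\eps(t)\coloneqq\int_0^t\eta(s/\eps)\,\frac{\dd s}{s^3}.
\]
The boundary orientation of $\Chat=\partial\Hd^3$ is opposite to the complex one, so by Stokes' theorem the definition reads
\begin{equation}\label{eq:Veps}
V_\eps(\Gamma)=-\int_Up_\eps(\xi)\,\dd X\wedge\dd Y.
\end{equation}
This is also the form used in \cite[Section 3.1]{M2026}. The existence of the limit $V(\Gamma)$ will come out of the proof.

\section{Decomposition of the horizontal area form}\label{sec:pointwise}

The computations of this section are local and hold on $U\setminus\{0,\infty\}$.

\subsection{Differential of the Epstein map}

Set
\begin{equation}\label{eq:b}
u\coloneqq\frac{F'}{|F'|},\qquad P\coloneqq u\,\overline\psi,\qquad q\coloneqq\frac14|\rho\Sc|^2,\qquad b\coloneqq\frac{1-|\psi|^2}{\rho}=1+\Re(z\Nc)-\frac\rho4|\Nc|^2.
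\end{equation}
Thus $D=1+|P|^2$ and $D+\rho b=2$.

\begin{lemma}\label{lm:differential}
The Jacobian of $P$ is $b^2-q$, and
\begin{equation}\label{eq:sigma}
\sigma\coloneqq\xi^{-2}\,\dd X\wedge\dd Y=\frac{\rho b}{D}\left(\frac4{\rho^2}-q\right)\dd^2z.
\end{equation}
Moreover, on $A$ we have
\begin{equation}\label{eq:bounds}
|\psi|\leq C,\qquad|\dd\psi|\leq CM,\qquad|\dd\log\xi|\leq\frac C{|\rho|},\qquad|\dd Z|\leq C|F'|.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\psi$ and $u$, and using $\Nc'=\Sc+\frac12\Nc^2$, we find
\begin{equation}\label{eq:dpsi}
\psi_{\bar z}=1+\frac12z\Nc,\qquad\psi_z=\frac12\Nc\psi-\frac\rho2\Sc,\qquad\dd u=\frac u2\big(\Nc\,\dd z-\overline\Nc\,\dd\bar z\big).
\end{equation}
Since $1+\frac12\overline{z\Nc}+\frac12\Nc\overline\psi=b$, it follows that
\[
\dd P=u\left(b\,\dd z-\frac\rho2\,\overline\Sc\,\dd\bar z\right),
\]
whose Jacobian is $b^2-q$.

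Put $\lambda\coloneqq\rho|F'|$, so that $\xi=|\lambda|/D$, $Z=F+\lambda P/D$ and $\dd F=\lambda u\,\dd z/\rho$. By $D+\rho b=2$,
\[
\tau\coloneqq\frac D\lambda\,\dd F+\dd P=u\left(\frac2\rho\,\dd z-\frac\rho2\,\overline\Sc\,\dd\bar z\right).
\]
As a real-linear map, $\tau$ has determinant $4\rho^{-2}-q$. We also have
\[
\dd\log|\lambda|=-\frac2\rho\Re(\psi\,\dd z)=-\frac2\lambda\Re(\overline P\,\dd F),\qquad \dd\log D=\frac2D\Re(\overline P\,\dd P).
\]
Therefore
\begin{equation}\label{eq:dZ}
\dd\log\xi=-\frac2D\Re(\overline P\tau),\qquad\frac D\lambda\,\dd Z=\tau+P\,\dd\log\xi=\tau-\frac2D\,P\,\Re(\overline P\tau).
\end{equation}
The real-linear map $v\mapsto v-\frac2DP\Re(\overline Pv)$ is symmetric, with eigenvalues $1$ and $(1-|P|^2)/D=\rho b/D$. Taking determinants in \eqref{eq:dZ} gives \eqref{eq:sigma}.

On $A$, the function $\rho M$ is bounded by Lemma \ref{lm:estimates}. Hence $\psi$ is bounded and $|\tau|\leq C/|\rho|$. The remaining bounds follow from \eqref{eq:dpsi} and \eqref{eq:dZ}.
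\end{proof}

\subsection{The pointwise identity}

The form
\begin{equation}\label{eq:model}
\log(1+|w|^2)\,\dd\arg w=\frac{\log(1+|w|^2)}{|w|^2}\,\Im(\bar w\,\dd w)
\end{equation}
is smooth on all of $\C$, and its differential is $2(1+|w|^2)^{-1}\dd^2w$. Its pullbacks $\log D\;\dd\arg\psi$ and $\log D\;\dd\arg P$ are therefore smooth, even at the zeros of $\psi$. This allows us to define the following smooth forms on $U\setminus\{0,\infty\}$:
\begin{equation}\label{eq:forms}
\omega\coloneqq\dd\arg(zF')=\Im\left(\Big(\frac1z+\Nc\Big)\dd z\right),\qquad
\mu\coloneqq\log D\;\dd\arg(z\psi),\qquad
\kappa\coloneqq\frac{\Re(z\Nc)}{|z|^2}\,\dd^2z-\dd\mu.
\end{equation}
The form $\omega$ is closed.

\begin{proposition}\label{prop:key}
On $U\setminus\{0,\infty\}$ we have
\begin{equation}\label{eq:key}
\sigma=\left(q+\frac12|\Nc|^2\right)\dd^2z+\kappa-\dd\log\xi\wedge\omega.
\end{equation}
\end{proposition}

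\begin{proof}
Using $D+\rho b=2$, we rewrite \eqref{eq:sigma} as
\begin{equation}\label{eq:split}
\sigma=\left(q+\frac{2b}\rho+\frac2D\,(b^2-q)\right)\dd^2z.
\end{equation}
The last term is the pullback by $P$ of the differential of \eqref{eq:model}. Since $\dd\arg P=\omega-\dd\arg(z\psi)$, this gives
\[
\frac2D\,(b^2-q)\,\dd^2z=\dd\big(\log D\;\dd\arg P\big)=\dd\log D\wedge\omega-\dd\mu.
\]
Next, the rule $\Re(\alpha\,\dd z)\wedge\Im(\beta\,\dd z)=\Re(\bar\alpha\beta)\,\dd^2z$ yields
\[
-\dd\log|\rho|\wedge\omega=\frac2\rho\big(1+\Re(z\Nc)\big)\,\dd^2z,\qquad
\dd\log|F'|\wedge\omega=\left(|\Nc|^2+\frac{\Re(z\Nc)}{|z|^2}\right)\dd^2z.
\]
By \eqref{eq:b} and the first of these formulas, $\frac{2b}\rho\,\dd^2z=-\dd\log|\rho|\wedge\omega-\frac12|\Nc|^2\,\dd^2z$. Thus \eqref{eq:split} becomes
\[
\sigma=\left(q-\frac12|\Nc|^2\right)\dd^2z+\dd\log\frac D{|\rho|}\wedge\omega-\dd\mu.
\]
Finally $D/|\rho|=|F'|/\xi$, and the second formula gives \eqref{eq:key}.
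\end{proof}

\section{Computation of the volume}\label{sec:volume}

We write $\oint_r$ for the counterclockwise integral over $\{|z|=r\}$. If $\beta$ is a $C^1$ one-form on $U\setminus\{0,\infty\}$ and $\dd\beta$ is integrable, then
\begin{equation}\label{eq:Stokes}
\int_U\dd\beta=\lim\left(\oint_r\beta-\oint_\delta\beta+\oint_R\beta-\oint_s\beta\right)
\end{equation}
along any sequences $\delta\to0$, $r\uparrow1$, $s\downarrow1$ and $R\to\infty$.

\subsection{The weight}

Define
\[
W_\eps(t)\coloneqq t^2\big(p_\eps(\infty)-p_\eps(t)\big)=t^2\int_t^\infty\eta(s/\eps)\,\frac{\dd s}{s^3},\qquad G_\eps(t)\coloneqq\int_0^tW_\eps(s)\,\frac{\dd s}s.
\]
The function $W_\eps$ is continuous, so $G_\eps$ is $C^1$. Directly from the definitions,
\begin{equation}\label{eq:W}
0\leq W_\eps\leq\frac12,\qquad W_\eps(t)=\frac12\ \text{ for }t\geq2\eps,\qquad W_\eps(t)+|G_\eps(t)|\leq C_\eps t^2.
\end{equation}

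\subsection{Three integrals}

\begin{lemma}\label{lm:area}
The form $\dd X\wedge\dd Y$ is integrable on $U$, and $\int_U\dd X\wedge\dd Y=0$.
\end{lemma}

\begin{proof}
The form is smooth on $U$, including at $\infty$. On $A$ it is bounded by $C|F'|^2\leq C|\rho|^{-1/2}$, so it is integrable. Let $I_r(h)\coloneqq\frac12\Im\oint_r\bar h\,\dd h$. By Stokes' theorem, the integral in question is the limit of $I_r(Z)-I_s(Z)$ as $r\uparrow1$ and $s\downarrow1$.

We have $|Z-F|\leq|\rho F'|$ by \eqref{eq:Epstein}, and $|\dd Z|\leq C|F'|$ by \eqref{eq:bounds}. Hence, as $r\to1$ from either side,
\[
I_r(Z)-I_r(F)=\frac12\Im\oint_r\Big[(\overline Z-\overline F)\,\dd Z-(Z-F)\,\dd\overline F\Big]=O\big(|1-r|^{1/2}\big).
\]
Now $I_r(F)$ is the area enclosed by the curve $F(\{|z|=r\})$. It tends to the area of $\Omega_+$ as $r\uparrow1$, and to the area of $\Omega_+\cup\Gamma$ as $r\downarrow1$. These two areas are equal.
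\end{proof}

\begin{lemma}\label{lm:kappa}
The form $\kappa$ is integrable on $U$, and $\int_U\kappa=2\pi\log D(0)$.
\end{lemma}

\begin{proof}
The function $z\Nc$ is holomorphic on $U$ and vanishes at $0$ and $\infty$, and $\Nc\in\Ll^2(A)$. So $\Re(z\Nc)/|z|^2$ is integrable and has mean zero on each circle $\{|z|=r\}$, $r\neq1$. It remains to apply \eqref{eq:Stokes} to $\mu$.

\emph{Near $0$.} The form $\mu-\log D\;\dd\arg z$ is smooth. Hence $\dd\mu=O(1/|z|)$ and $\oint_\delta\mu\to2\pi\log D(0)$.

\emph{Near $\infty$.} We have $z\psi=|z|^2\big(1+\frac12(1-|z|^{-2})\,z\Nc\big)$ with $z\Nc=O(z^{-2})$. Thus $\dd\arg(z\psi)=O(|z|^{-3})$, while $\log D=O(\log|z|)$ and $\dd\log D=O(1/|z|)$. Hence $\dd\mu=O(|z|^{-4})$ and $\oint_R\mu\to0$.

\emph{Near $\s^1$.} We have $z\psi=1-\rho\,(1+\frac12z\Nc)$, which tends uniformly to $1$. The principal argument $\alpha$ of $z\psi$ is therefore single valued, and \eqref{eq:bounds} gives
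\[
|\alpha|\leq C|\rho|M,\qquad|\dd\alpha|+|\dd\log D|\leq CM.
\]
So $\dd\mu=\dd\log D\wedge\dd\alpha$ is bounded by $CM^2$, which is integrable, and
\[
\left|\oint_r\mu\right|=\left|\oint_r\alpha\,\dd\log D\right|\leq C\,|1-r|\int_{|z|=r}M^2\,|\dd z|.
\]
Since $M\in\Ll^2(A)$ and $1/|1-r|$ is not integrable on either side of $1$, the right-hand side tends to $0$ along some sequence $r\uparrow1$ and along some sequence $r\downarrow1$.

By \eqref{eq:Stokes}, we conclude that $\int_U\dd\mu=-2\pi\log D(0)$.
\end{proof}

\begin{lemma}\label{lm:singular}
Let $2\eps\leq\min\{\xi(0),\xi(\infty)\}$. Then $W_\eps(\xi)\,\dd\log\xi\wedge\omega$ is integrable on $U$, and
\[
-\int_UW_\eps(\xi)\,\dd\log\xi\wedge\omega=\pi\log\frac{\xi(0)}{\xi(\infty)}.
\]
\end{lemma}

\begin{proof}
This form is $\dd\beta$ for $\beta\coloneqq G_\eps(\xi)\,\omega$.

On $A$ we have $\xi\leq|\rho F'|\leq C|\rho|^{3/4}$ and $|\omega|+|\dd\log\xi|\leq C/|\rho|$. By \eqref{eq:W}, this gives $|\beta|\leq C_\eps|\rho|^{1/2}$ and $|\dd\beta|\leq C_\eps|\rho|^{-1/2}$. So $\dd\beta$ is integrable on $A$, and $\oint_r\beta\to0$ as $r\to1$.

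Near $0$ and $\infty$, the function $\xi$ and the form $\omega-\dd\arg z=\dd\arg F'$ are smooth in the coordinate $\zeta$, and $\xi>0$. So $\dd\beta=O(1/|\zeta|)$ is integrable there. Moreover $\oint_\delta\beta\to2\pi G_\eps(\xi(0))$ and $\oint_R\beta\to2\pi G_\eps(\xi(\infty))$.

By \eqref{eq:Stokes},
\[
-\int_U\dd\beta=2\pi\big(G_\eps(\xi(0))-G_\eps(\xi(\infty))\big).
\]
The claim follows because $G_\eps'(t)=1/(2t)$ for $t\geq2\eps$.
\end{proof}

\subsection{The identity $\Sr=4\VR$}

\begin{proof}[Proof of Theorem \ref{th:identity}]
By Lemma \ref{lm:area}, we may add $p_\eps(\infty)\int_U\dd X\wedge\dd Y$ to \eqref{eq:Veps}. This gives
\begin{equation}\label{eq:weighted}
V_\eps(\Gamma)=\int_UW_\eps(\xi)\,\sigma.
\end{equation}
For small $\eps$, Proposition \ref{prop:key} and Lemma \ref{lm:singular} turn this into
\[
V_\eps(\Gamma)=\int_UW_\eps(\xi)\left[\Big(q+\frac12|\Nc|^2\Big)\dd^2z+\kappa\right]+\pi\log\frac{\xi(0)}{\xi(\infty)}.
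\]
The form in brackets is integrable and does not depend on $\eps$. The weight $W_\eps(\xi)$ is bounded by $\frac12$ and tends to $\frac12$ pointwise. By dominated convergence, Lemma \ref{lm:kappa} and \eqref{eq:centers}, the limit $V(\Gamma)$ exists and
\[
V(\Gamma)=\frac12\int_Uq\,\dd^2z+\frac14\int_U|\Nc|^2\,\dd^2z+\pi\log D(0)+\pi\log\frac{|f'(0)|}{D(0)\,|g'(\infty)|}.
\]
By \eqref{eq:H}, the first term is $\frac12\int_{\Sigma_+\cup\Sigma_-}H\,\dd a$. By \eqref{eq:S}, the other three add up to $\frac14\Sr(\Gamma)$.
\end{proof}

\section{Continuity of the renormalized volume}\label{sec:continuity}

By Theorem \ref{th:identity}, what is left is the continuity of $\Sr$. This is known, since $\Sr$ is a K\"ahler potential on the Weil--Petersson Teichm\"uller space \cite[Chapter 2, Theorem 4.1]{TT2006}. For completeness, we derive it from \eqref{eq:WP}.

\begin{proof}[Proof of Theorem \ref{th:continuity}]
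Since $\VR=\frac14\Sr$ and $\Sr$ is M\"obius invariant, we may normalize the curves so that \eqref{eq:WP} holds. The two integrals in \eqref{eq:S} then converge, and only the logarithmic term needs an argument.

Let $\tilde f$ and $\tilde g$ be the restrictions of $\widetilde F$ to $\D$ and $\D^*$. We compute the area of $\Omega_+$ once with $f$, and once with $g$ by Gronwall's area formula:
\begin{equation}\label{eq:areas}
|f'(0)|^2\int_\D|\tilde f'|^2\,\dd^2z=\operatorname{area}(\Omega_+)=|g'(\infty)|^2\left(\pi-\int_{\D^*}|\tilde g'-1|^2\,\dd^2z\right).
\end{equation}
The same holds for each $\Gamma_k$.

Applying \eqref{eq:Dirichlet} to $h=\log\widetilde F_k'-\log\widetilde F'$ shows that $\widetilde F_k'\to\widetilde F'$ pointwise. By \eqref{eq:growth}, we have $|\widetilde F_k'|^2\leq C(1-|\zeta|^2)^{-1/2}$ with $C$ independent of $k$. Since $\tilde g_k'-1$ vanishes to second order at $\infty$, the maximum principle also gives $|\tilde g_k'-1|\leq C|z|^{-2}$ for $|z|\geq2$, again uniformly in $k$. By dominated convergence, both integrals in \eqref{eq:areas} for $\Gamma_k$ tend to those for $\Gamma$.

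As $\operatorname{area}(\Omega_+)>0$, it follows that $|f_k'(0)/g_k'(\infty)|\to|f'(0)/g'(\infty)|$. Hence $\VR(\Gamma_k)=\frac14\Sr(\Gamma_k)\to\frac14\Sr(\Gamma)=\VR(\Gamma)$.
\end{proof}

\end{document}
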